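\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{BCTQ}{Question of Banks, Coskun, and Tucker}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Singular curves in toric threefolds}
\author{Claude}
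\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that formal embeddings of the singularities of a projective curve in a complete toric variety of dimension at least three can be approximated by a closed embedding, subject to a tropical balancing condition and a mild restriction on the characteristic. We deduce local characterizations, in all characteristics, of the curves that lie in normal projective toric threefolds and in weighted projective threefolds, answering a question of Banks, Coskun, and Tucker. We also construct curves in $\PP^d$ that lie in no toric variety of smaller dimension, normal or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $C$ be a reduced and irreducible projective curve over $k$. If $C$ is smooth then it embeds in $\PP^3$. A singular curve may have tangent spaces too large for any smooth threefold, but the tangent spaces of toric threefolds are unbounded, so one may hope to use these instead. Banks, Coskun, and Tucker showed that this is not always possible. When $k$ is uncountable, they found curves in $\PP^d$ that embed in no normal projective toric variety of dimension less than $d$ \cite[Theorem~1.2]{BCT}. They left the following problem open \cite[\S 4]{BCT}.

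\begin{BCTQ}
Which reduced and irreducible curves embed in a normal projective toric threefold? Which embed in a weighted projective threefold?
\end{BCTQ}

We approach this question by first fixing the target. Toric varieties are normal unless stated otherwise. Let $Y_\Delta$ be the toric variety of a complete fan $\Delta$ with lattice $N$, and let $N_\Delta \subset N$ be the sublattice generated by the primitive vectors of the rays. Write $\cO_p$ for the \emph{completed} local ring of $C$ at $p$, and $\m_p$ for its maximal ideal. A \emph{formal embedding} of $p$ with \emph{center} $y \in Y_\Delta$ is a morphism $\alpha: \Spec \cO_p \to Y_\Delta$ given by a surjection of $k$-algebras $\widehat\cO_{Y_\Delta,y} \to \cO_p$. It is \emph{nondegenerate} if every branch meets the dense torus. In that case the orders of vanishing of characters along each branch define a point of $N$, and we write $\trop(\alpha)$ for the sum of these points.

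\begin{theorem} \label{thm:fixed}
Let $Y_\Delta$ be a complete toric variety of dimension at least three, and suppose $[N:N_\Delta]$ is invertible in $k$. Then $C$ admits a closed embedding in $Y_\Delta$ if and only if there are a finite set $S \subset C$ containing the singular points and nondegenerate formal embeddings $\alpha_p$, for $p \in S$, with distinct centers, such that
\begin{equation} \label{eq:balance}
\sum_{p \in S} \trop(\alpha_p) \in N_\Delta.
\end{equation}
If $N_\Delta = N$, then $C$ embeds in $Y_\Delta$ if and only if its singular points admit formal embeddings with distinct centers.
\end{theorem}

\noindent The balancing condition \eqref{eq:balance} cannot be omitted; see Example~\ref{ex:parity}. The closest earlier existence result is Sankaran's theorem that, in characteristic zero, every smooth projective curve embeds in every smooth projective rationally connected variety of dimension at least three \cite{Sankaran}. In Theorem~\ref{thm:fixed}, both the curve and the target may be singular, and the curve is required to pass through singular points of the target in a prescribed way.

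When the target is allowed to vary, the singular points no longer interact. Let $K_p$ be the total ring of fractions of $\cO_p$. A \emph{monomial chart of rank $n$} at $p$ consists of invertible elements $x_1, \ldots, x_n$ of $K_p$ and a strictly convex $n$-dimensional rational polyhedral cone $\kappa \subset \R^n$, such that the monomials
\[
x_1^{u_1} \cdots x_n^{u_n}, \qquad 0 \neq u \in \kappa \cap \Z^n,
\]
lie in $\m_p$ and generate it. This is a local counterpart of the embedding systems of functions introduced by W{\l}odarczyk \cite{Wlodarczyk}.

\begin{theorem} \label{thm:toric}
Let $n \geq 3$. Then $C$ embeds in a normal projective toric variety of dimension $n$ if and only if each of its singular points has a monomial chart of rank $n$. The toric variety can be chosen simplicial if and only if the cones of the charts can be chosen simplicial.
\end{theorem}

\noindent In particular, the geometric genus of $C$ and the number and position of its singular points play no role. In characteristic zero, the last statement says that $C$ lies in a simplicial projective toric threefold exactly when each of its singularities is the quotient of a space curve singularity by a finite abelian group (Remark~\ref{rem:abelian}).

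For the second part of the question, say that $p$ \emph{has type} $\frac1r(b_1,b_2,b_3)$ if $\cO_p$ is a quotient of the degree zero part of $k[[x_1,x_2,x_3]]$, where $x_i$ has degree $b_i \in \Z/r\Z$. A point may have many types.

\begin{theorem} \label{thm:weighted}
Let $a_0, \ldots, a_3$ be positive integers with greatest common divisor one. Then $C$ embeds in $\PP(a_0, \ldots, a_3)$ if and only if one can attach a nonempty subset $I_p \subset \{0,1,2,3\}$ to each singular point $p$, with no singleton used twice, so that $p$ has type $\frac1r(a_j : j \neq i)$, where $i \in I_p$ and $r = \gcd(a_j : j \in I_p)$.
\end{theorem}

The definition of a monomial chart allows infinitely many cones. For unibranch points and threefolds, we reduce to an explicit finite list.

\begin{theorem} \label{thm:finite}
Let $p$ be a unibranch point, with normalization $\cO_p \subset k[[t]]$, and suppose $t^c k[[t]] \subset \m_p^2$. Then $p$ has a monomial chart of rank three if and only if there are units $\xi, \eta \in k[[t]]$, a nonzero series $\theta \in tk[[t]]$, and a cone $\kappa$ generated by lattice points in the box
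\[
|x| \leq 7c^2, \qquad |y| \leq 7c^2, \qquad 1 \leq z \leq c,
\]
such that the series $\xi^x \eta^y \theta^z$, for $0 \neq (x,y,z) \in \kappa \cap \Z^3$, lie in $\m_p$ and generate it.
\end{theorem}

\noindent For each such cone, this is a finite system of polynomial equations and inequations in the coefficients of $\xi$, $\eta$, and $\theta$ modulo $t^c$. Hence there is an algorithm that decides whether a curve over $\overline\Q$ with unibranch singularities lies in a normal projective toric threefold. We do not know a corresponding bound for points with several branches.

Banks, Coskun, and Tucker also ask for a natural class of threefolds large enough to contain all curves. Their obstruction comes from configurations of concurrent lines in tangent cones. They show that it disappears for non normal toric varieties, meaning varieties with a dense open torus whose action extends: every such configuration lies in a non normal toric threefold \cite[Theorem~3.11]{BCT}. Using different obstructions, we prove that this class is still too small, as is the class of threefolds with rational singularities.

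\begin{theorem} \label{thm:nonnormal}
For every $d \geq 3$ there is a rational curve in $\PP^d$, with a single singular point, that embeds in no toric variety of dimension less than $d$, normal or not, and in no variety of dimension less than $d$ with pseudo-rational singularities.
\end{theorem}

\noindent In characteristic zero, pseudo-rational singularities are the same as rational singularities. Theorem~\ref{thm:nonnormal} holds over every algebraically closed field, including $\overline\Q$ and $\overline{\mathbb F}_p$, where the countability argument of \cite{BCT} is not available.

To prove Theorem~\ref{thm:fixed}, we approximate the formal monomials by rational functions on $C$. These have unwanted zeros and poles, which we move by linear equivalence until their tropical directions are rays of $\Delta$. Condition \eqref{eq:balance} is what makes this possible. A general position argument in homogeneous coordinates, based on Cox's description of maps to toric varieties \cite{Cox} as in the smooth case \cite{Sankaran}, then gives an embedding. The obstructions behind Theorem~\ref{thm:nonnormal} come from logarithmic derivatives and from the Brian\c{c}on--Skoda theorem.

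\section{Preliminaries}

Curves are reduced, irreducible, and projective, and varieties are integral and separated. Let $N \cong \Z^n$ be a lattice, with dual $M$ and torus $T = \Spec k[M]$. We write $\chi^u$ for the character given by $u \in M$. For a cone $\sigma \subset N_\R$, we put $S_\sigma = \sigma^\vee \cap M$ and $U_\sigma = \Spec k[S_\sigma]$, and let $O_\sigma$ be the closed orbit in $U_\sigma$. If $F$ is a field containing $k$ then
\[
T(F) = \Hom(M, F^*) = N \otimes F^*,
\]
and we write $g^v$ for $v \otimes g$. See \cite{CLS} for standard facts about toric varieties.

Let $\nu: \widetilde C \to C$ be the normalization. The normalization of $\cO_p$ is
\[
\widetilde\cO_p = \prod_{q \in \nu^{-1}(p)} k[[t_q]],
\]
and we write $t$ for the element $(t_q)_q$. The quotient $\widetilde\cO_p/\cO_p$ has finite length, and agrees with the corresponding quotient before completion. Thus a rational function is regular at $p$ if and only if its expansion lies in $\cO_p$. Conversely, any finite collection of complete reduced curve singularities can be realized as the singularities of a rational curve, by imposing these conditions along disjoint finite subsets of $\PP^1$ \cite[Chapter~IV, \S 1]{Serre}.

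We say that an integer $c$ is \emph{large for $p$} if $t^c \widetilde\cO_p \subset \m_p^2$. Such integers exist, because the conductor contains a power of $t$.

\begin{lemma} \label{lem:jets}
Let $\alpha$ be a formal embedding of $p$ in a variety $Y$, and let $c$ be large for $p$. Any morphism $\beta: \Spec \widetilde\cO_p \to Y$ that agrees with $\alpha$ modulo $t^c$ factors through a formal embedding of $p$ with the same center.
\end{lemma}

\begin{proof}
If $f$ is regular at the center then $\beta^* f - \alpha^* f \in \m_p^2$. So $\beta^* f$ is in $\cO_p$, and $\alpha$ and $\beta$ induce the same surjection on cotangent spaces.
\end{proof}

The next lemma uses the standard description of arcs on toric varieties; compare \cite{Ishii}.

\begin{lemma} \label{lem:move}
If $p$ has a formal embedding in a toric variety, then it has a nondegenerate one with the same center.
\end{lemma}

\begin{proof}
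Say the center of $\alpha$ is in $U_\sigma$, and let $c$ be large for $p$. The generic point of a branch $q$ maps to $O_\tau$, for some face $\tau$ of $\sigma$. This gives a homomorphism $\tau^\perp \cap M \to k((t_q))^*$, which we extend to a homomorphism $\psi$ on $M$. Choose a lattice point $w$ in the relative interior of $\tau$, and set
\begin{equation} \label{eq:move}
\beta^* \chi^u = \psi(u) \, t_q^{\ell \< u, w \>}.
\end{equation}
If $u \in S_\sigma \cap \tau^\perp$ then this equals $\alpha^*\chi^u$ on the branch $q$. For each remaining member $u$ of a finite generating set of $S_\sigma$, we have $\alpha^* \chi^u = 0$ on this branch, while $\beta^*\chi^u$ has order at least $c$ for $\ell$ sufficiently large. Do this on every branch, and apply Lemma~\ref{lem:jets}.
\end{proof}

\begin{lemma} \label{lem:chart}
The point $p$ has a monomial chart of rank $n$ if and only if it has a formal embedding in a toric variety of dimension at most $n$. The same holds for simplicial charts and simplicial toric varieties.
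\end{lemma}

\begin{proof}
A chart with cone $\kappa$ is the same thing as a nondegenerate formal embedding in $U_{\kappa^\vee}$ centered at the fixed point. Now consider any formal embedding in a toric variety. After taking a product with affine space, we may assume the dimension is $n$. The center lies in the closed orbit of an open set $U_{\sigma} \times \G_m^r$, where $U_{\sigma}$ has a fixed point. The completed local ring at the center is then isomorphic to that of $U_{\sigma} \times \A^r$ at its fixed point. Lemma~\ref{lem:move}, applied to $U_\sigma \times \A^r$, produces a chart, which is simplicial if $\sigma$ is.
\end{proof}

\section{Approximation of formal embeddings}

In this section we prove Theorem~\ref{thm:fixed}. Let $v_1, \ldots, v_r$ be the primitive vectors of the rays of $\Delta$, and let $e = [N:N_\Delta]$, which is invertible in $k$.

For the next two propositions, fix $S$ and nondegenerate formal embeddings $\alpha_p$, with distinct centers $y_p$, satisfying \eqref{eq:balance}. Let $c$ be large for all $p \in S$, and put
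\[
Q = \nu^{-1}(S), \qquad C^\circ = \widetilde C \smallsetminus Q.
\]
Each branch $q \in Q$ gives a point $\alpha_q \in N \otimes k((t_q))^*$, whose order is a vector $w_q \in N$. Each $f \in N \otimes k(C)^*$ has a divisor $\divi f \in N \otimes \Div(\widetilde C)$ of degree zero, and extends to a morphism $\widetilde C \to Y_\Delta$. We say that $f$ \emph{approximates} $\alpha$ if
\[
f/\alpha_q \in N \otimes \big(1 + t_q^c k[[t_q]]\big)
\]
for all $q \in Q$. The morphism $f$ then agrees with each $\alpha_p$ modulo $t^c$. For $g \in k(C)$, we write $g \equiv 1$ if $g \in 1 + t_q^c k[[t_q]]$ for all $q \in Q$.

\begin{proposition} \label{prop:divisor}
There exist $f_0 \in N \otimes k(C)^*$ approximating $\alpha$ and divisors $E_1, \ldots, E_r$ supported on $C^\circ$, all of arbitrarily large degree, such that
\[
\divi f_0 = \sum_{q \in Q} w_q \otimes q + \sum_{i=1}^r v_i \otimes E_i.
\]
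\end{proposition}

\begin{proof}
By weak approximation in $k(C)$, some $f_0$ approximates $\alpha$. Its divisor is $\sum w_q \otimes q + E$, with $E \in N \otimes \Div(C^\circ)$, and $\deg E = -\sum w_q$ lies in $N_\Delta$.

Let $P$ be the quotient of $\Div(C^\circ)$ by the divisors of nonzero functions $g \equiv 1$, and let $P^0$ be its subgroup of degree zero. Then $P^0$ surjects onto $\Pic^0(\widetilde C)$, and the kernel is a quotient of $\prod_{q \in Q} (k[t_q]/t_q^c)^*$. Both of these groups are $e$-divisible, since $e$ is invertible in $k$. Hence $P^0$ is $e$-divisible, and $(N/N_\Delta) \otimes P^0 = 0$. Tensoring $\Z^r \to N \to N/N_\Delta \to 0$ with $P \cong \Z \oplus P^0$ therefore gives an exact sequence
\[
P^{\oplus r} \longrightarrow N \otimes P \xrightarrow{\ \deg\ } N/N_\Delta \longrightarrow 0.
\]
So the class of $E$ comes from $P^{\oplus r}$. After multiplying $f_0$ by a point of $T(k(C))$ whose coordinates are $\equiv 1$, we have $E = \sum v_i \otimes E_i$.

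Since $\Delta$ is complete, there is a relation $\sum b_i v_i = 0$ with all $b_i$ positive integers. We may replace each $E_i$ by $E_i + b_i E'$, where $E'$ is a divisor on $C^\circ$ of large degree.
\end{proof}

\begin{proposition} \label{prop:general}
There is a morphism $f: \widetilde C \to Y_\Delta$ approximating $\alpha$ whose restriction to $C^\circ$ is injective, has nowhere vanishing differential, and avoids the points $y_p$.
\end{proposition}

\begin{proof}
Choose $f_0$ and $E_i$ as in Proposition~\ref{prop:divisor}, with $\deg E_i \geq 2\gamma + 1 + c|Q|$, where $\gamma$ is the genus of $\widetilde C$. Consider the affine space
\[
A = \big\{ (g_1, \ldots, g_r) \ : \ g_i \in H^0(\widetilde C, \cO(E_i)), \ g_i \equiv 1 \big\}.
\]
By Riemann--Roch, $A$ is nonempty, and the restrictions of the sections $g_i$ to any subscheme of length two in $C^\circ$ can be prescribed arbitrarily. For $g \in A$ with nonzero entries, the map
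\[
f_g = f_0 \cdot g_1^{v_1} \cdots g_r^{v_r}
\]
approximates $\alpha$. We claim that it has the required properties for general $g$.

Let $Z \subset \A^r$ be the open set where at most one coordinate vanishes, and let $\pi: Z \to Y_\Delta$ be the toric morphism extending $z \mapsto \prod z_i^{v_i}$. This morphism is smooth. Indeed, on the open set where $z_j \neq 0$ for $j \neq i$, it has the form
\[
\A^1 \times \G_m^{r-1} \to \A^1 \times \G_m^{n-1}, \qquad (z_i, z') \mapsto \big(z_i \, \rho(z'), \, \rho'(z')\big).
\]
Here $\rho$ is a character, and $\rho'$ is the homomorphism of tori induced by $\Z^{r-1} \to N/\Z v_i$. The cokernel of this lattice map has order $e$, so $\rho'$ is smooth.

Let $V \subset C^\circ$ be an open set on which each $E_i$ has an equation $\epsilon_i$. There are finitely many such sets for which the products $V \times V$ cover $C^\circ \times C^\circ$, so it suffices to prove the claim on $V$. The functions $s_i = g_i \epsilon_i$ are regular on $V$. The point $h = f_0 \prod \epsilon_i^{-v_i}$ has trivial divisor on $V$, so it is a morphism $V \to T$, independent of $g$. Wherever $s = (s_1, \ldots, s_r)$ takes values in $Z$, we have
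\[
f_g(x) = h(x) \cdot \pi(s(x)).
\]
For distinct points $x$ and $x'$ in $V$, the affine linear maps from $A$ to $\A^{2r}$ given by $(s(x), s(x'))$ and by $(s(x), ds_x)$ are surjective.

For fixed $x$, the condition $s(x) \notin Z$ has codimension two in $A$. Since $x$ varies in a curve, $s(V) \subset Z$ for general $g$. Among such $g$, the smoothness of $\pi$ shows that each of the conditions
\[
f_g(x) = y_p, \qquad (df_g)_x = 0, \qquad f_g(x) = f_g(x')
\]
has codimension at least $n$, for fixed $x \neq x'$. The pair $(x,x')$ varies in a surface and $n \geq 3$, so a general $g$ satisfies none of these conditions for any $x$ and $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose the $\alpha_p$ are given, and let $f$ be as in Proposition~\ref{prop:general}. By Lemma~\ref{lem:jets}, functions regular at $y_p$ pull back to functions regular at $p$. So $f$ descends to a morphism $\iota: C \to Y_\Delta$, which is surjective on cotangent spaces at the points of $S$. By the choice of $f$, and because the $y_p$ are distinct, $\iota$ is injective on points and on all tangent spaces. It is also proper, so it is a closed embedding.

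Conversely, let $\iota$ be a closed embedding, and say the generic point of $C$ maps to $O_\tau$. Let $S$ consist of the singular points and the points that do not map to $O_\tau$. Extend the pullback $\tau^\perp \cap M \to k(C)^*$ to a homomorphism $\psi$ on $M$ that is trivial on a complementary sublattice. The divisor of $\psi$ is supported over $S$ and has degree zero. Apply the construction \eqref{eq:move} to every branch over $S$, using this $\psi$ and a large multiple $\ell$ of $e$. We obtain nondegenerate formal embeddings with the distinct centers $\iota(p)$, and the sum of their tropicalizations lies in $eN \subset N_\Delta$.

The last statement of the theorem follows from the first, by Lemma~\ref{lem:move}.
\end{proof}

\begin{example} \label{ex:parity}
Suppose the characteristic is not two. Let $\Delta$ be the fan of octants in $\R^3$, with lattice $N = \Z^3 + \Z(\frac12, \frac12, \frac12)$, so $N_\Delta = \Z^3$. Then $Y_\Delta$ has eight singular points, each a cone over the Veronese surface in $\PP^5$. Along a branch with tropicalization $w$ centered at one of them, the maximal ideal has order $2 \min |w_i|$, which is odd exactly when $w \notin \Z^3$. So the class of $\trop(\alpha_p)$ in $N/N_\Delta \cong \Z/2\Z$ is the multiplicity of $p$ if the center is singular. If the center is smooth, then each branch has tropicalization in a coordinate plane, and the class is zero.

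Let $C$ have eight singular points, each formally isomorphic to the union of the coordinate axes in $\A^4$ or in $\A^5$. These have formal embeddings with distinct centers, given by linearly independent points on the Veronese surface. Any such collection of formal embeddings uses all eight singular points of $Y_\Delta$. By Theorem~\ref{thm:fixed}, $C$ embeds in $Y_\Delta$ if and only if the number of its points of multiplicity five is even.
\end{example}

\section[Proofs of Theorems 1.2 and 1.3]{Proofs of Theorems~\ref{thm:toric} and \ref{thm:weighted}}

To pass from monomial charts to a closed embedding, we need a single projective fan that contains all of the local cones and for which \eqref{eq:balance} is automatic.

\begin{proposition} \label{prop:fan}
Let $\sigma_1, \ldots, \sigma_s$ be strictly convex rational polyhedral cones of dimension $n \geq 2$ in $N_\R$. There is a projective fan $\Delta$, with $N_\Delta = N$, that has distinct maximal cones equivalent under $\GL(N)$ to $\sigma_1, \ldots, \sigma_s$, respectively. If the $\sigma_i$ are simplicial, then $\Delta$ can be chosen simplicial.
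\end{proposition}

\begin{proof}
By blowing up fixed points, starting from $\PP^n$, we find a smooth projective fan $\Delta_0$ with distinct maximal cones $\tau_1, \ldots, \tau_s$. The interior of $\sigma_i^\vee$ contains a basis of $M$: extend a primitive interior vector to a basis, and add large multiples of it to the other basis vectors. So, after applying an automorphism of $N$ to each $\sigma_i$, we may assume $\sigma_i \smallsetminus \{0\}$ lies in the interior of $\tau_i$.

Let $\lambda$ be the function that is linear on the cones of $\Delta_0$ and equals one on the primitive vectors of its rays. Define
\[
\psi(x) = \min \{ \lambda(x'') \ : \ x = x' + x'', \ x' \in \sigma_i, \ x'' \in \tau_i \}
\]
for $x \in \tau_i$, and let $\psi = \lambda$ on the other maximal cones. If $x$ is on the boundary of $\tau_i$ then $x'$ must be zero, so $\psi$ is well defined and continuous. On $\tau_i$ it is convex and rational piecewise linear, and its zero set is $\sigma_i$. Thus $\sigma_i$ is one of its maximal domains of linearity.

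Add to $\psi$ a large multiple of a rational strictly convex function on $\Delta_0$. The result is convex, and its domains of linearity are those of $\psi$ on the maximal cones of $\Delta_0$. They form a projective fan $\Delta$ that contains each $\sigma_i$. Its rays include those of $\Delta_0$, so $N_\Delta = N$. Finally, star subdivision along each ray in turn makes $\Delta$ simplicial, while preserving projectivity, the set of rays, and the cones that were already simplicial \cite[\S 11.1]{CLS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The conditions are necessary by Lemma~\ref{lem:chart}. Conversely, suppose each singular point $p$ has a chart, with cone $\kappa_p$. Apply Proposition~\ref{prop:fan} to the dual cones $\kappa_p^\vee$. The charts give formal embeddings of the singular points at distinct fixed points of $Y_\Delta$. Since $N_\Delta = N$, Theorem~\ref{thm:fixed} gives a closed embedding.
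\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The fan of $\PP(a_0, \ldots, a_3)$ has lattice $N = \Z^4/\Z(a_0, \ldots, a_3)$, and its rays are spanned by the images of the standard basis vectors. Hence $N_\Delta = N$.

Consider the orbit on which the nonzero homogeneous coordinates are those indexed by $I$, and let $r = \gcd(a_j : j \in I)$. It is the closed orbit of the affine open set with monoid
\[
\Big\{ u \in \Z^4 \ : \ \sum a_j u_j = 0, \ u_j \geq 0 \mbox{ for } j \notin I \Big\}.
\]
Projecting to the coordinates outside $I$ shows that this monoid is isomorphic to
\[
\Z^{|I|-1} \times \Big\{ (u_j)_{j \notin I} \ : \ u_j \in \Z_{\geq 0}, \ \sum_{j \notin I} a_j u_j \equiv 0 \bmod r \Big\}.
\]
Therefore $p$ has a formal embedding centered at a given point of this orbit if and only if it has type $\frac1r(a_j : j \neq i)$, for $i \in I$. The orbit is a point if $I$ is a singleton, and is infinite otherwise. So the stated condition is equivalent to the existence of formal embeddings with distinct centers, and Theorem~\ref{thm:fixed} applies.
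\end{proof}

\begin{example}
The union of the coordinate axes in $\A^m$ lies on the cone over the rational normal curve of degree $r$, whenever $m \leq r+1$. So it has type $\frac1r(1,1,0)$. Taking $I_p = \{2,3\}$ for all $p$, we see that every seminormal curve embeds in $\PP(1,1,r,r)$, for all sufficiently large $r$.
\end{example}

\begin{example}
The two parts of the question have different answers. Suppose the characteristic is zero. Choose $15$ points in $\PP^2$ that lie on no quartic, and let $\Gamma$ be their image on the Veronese surface $V \subset \PP^5$. Every quadric containing $\Gamma$ contains $V$. Let $C$ have $s$ singular points, each formally isomorphic to the cone over $\Gamma$. These have type $\frac12(1,1,1)$. So $C$ lies in a simplicial projective toric threefold, and it lies in $\PP(1,1,1,2)$ if $s = 1$.

If $s \geq 5$ then $C$ lies in no weighted projective threefold. Otherwise, one of its singular points would map to an orbit of positive dimension, where the threefold is formally the product of a toric surface and a line. The projectivized tangent cone there is a two-dimensional cone. It is cut out by quadrics, since this holds for tangent cones of rational surface singularities \cite[Theorem~2.1]{Wahl}. It contains a linearly embedded copy of $\Gamma$, and hence has $V$ as an irreducible component. This is impossible, because $V$ contains no lines.
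\end{example}

\begin{remark} \label{rem:abelian}
In characteristic zero, the completed local rings of simplicial toric $n$-folds are the rings $R^G$, where $G$ is a finite abelian group acting diagonally on $R = k[[x_1, \ldots, x_n]]$. If $\cO_p = R^G/J$ then $\cO_p = B^G$, where $B = R/\sqrt{JR}$ is a reduced curve singularity of embedding dimension at most $n$. Conversely, suppose a finite abelian group $G$ acts on such a ring $B$. Choosing eigenvectors that generate its maximal ideal presents $B^G$ as a quotient of $R^G$. This justifies the description following Theorem~\ref{thm:toric}.
\end{remark}

\section{Unibranch singularities}

We now prove Theorems~\ref{thm:finite} and \ref{thm:nonnormal}. Throughout this section, $p$ is unibranch, $\cO_p \subset k[[t]]$, and $c$ is large for $p$.

Recall that the lattice width of a polygon is the least length of its image under a nonconstant integral affine function. Hurkens proved that a convex polygon with no interior lattice points has lattice width at most $1 + 2/\sqrt3$ \cite{Hurkens}. We use the following consequence.

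\begin{lemma} \label{lem:width}
A convex polygon in $\R^2$ of lattice width greater than $5c$ contains a triangle with vertices $u$, $u + ce_1$, and $u + ce_2$, where $u \in \Z^2$ and $e_1, e_2$ is a basis of $\Z^2$.
\end{lemma}

\begin{proof}
By scaling, we may assume $c = 1$. Every lattice triangle contains a unimodular one, so it suffices to find three noncollinear lattice points in the polygon $P$. Suppose instead that a nonconstant affine function $\lambda$ vanishes at all lattice points of $P$. We may assume that $\max_P \lambda \geq -\min_P \lambda$. If the maximum is attained at $a$, then $\lambda$ is positive on the interior of $\frac12(a + P) \subset P$. So this polygon has no interior lattice points. Its lattice width exceeds $5/2$, contradicting Hurkens's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Data as in the theorem give a formal embedding in $\Spec k[\kappa \cap \Z^3]$, and hence a chart, by Lemma~\ref{lem:chart}.

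Conversely, consider a chart of rank three, given by a cone $\kappa_0 \subset M_\R$ and a homomorphism $\varphi: M \to k((t))^*$. Then $\ord \circ \, \varphi$ is a positive multiple of a primitive linear function $z$ on $M$, and
\[
P = \kappa_0 \cap \{z = 1\}
\]
is a polygon. For any extension of $z$ to coordinates $(x,y,z)$ on $M$, we have $\varphi(x,y,z) = \xi^x\eta^y\theta^z$, where $\xi$ and $\eta$ are units and $\theta \in tk[[t]]$. Let $R = k[t]/t^c$. It suffices to find such coordinates and a subcone $\kappa \subset \kappa_0$, generated by points in the box, such that the nonzero lattice points of $\kappa$ and of $\kappa_0$ have images spanning the same subspace of $R$.

Suppose the lattice width of $P$ exceeds $5c$. By Lemma~\ref{lem:width}, there are coordinates in which $\kappa_0$ contains the cone $\kappa$ generated by $(0,0,1)$, $(c,0,1)$, and $(0,c,1)$. Let $B \subset R$ be the subalgebra generated by $\xi$ and $\eta$. It has dimension at most $c$, so it contains $\xi^{-1}$ and $\eta^{-1}$, and is spanned by the monomials of degree at most $c$ in $\xi$ and $\eta$. For each $\ell \geq 1$, the lattice points of $\kappa$ with $z = \ell$ therefore span $\theta^\ell B$. This subspace contains the image of every lattice point with $z = \ell$, so $\kappa$ is as required.

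Otherwise, choose coordinates in which $y(P)$ is an interval of length at most $5c$ contained in $[0, 5c+1]$. Let $L \subset P$ be a segment joining a point where $y$ is minimal to a point where $y$ is maximal. After adding an integer multiple of $y$ to $x$, we have $|dx/dy| \leq 1$ along $L$. After adding an integer multiple of $z$ as well, we have $|x| \leq 5c+1$ on $L$. Let $\kappa_1$ be the cone over
\[
P \cap \{ |x| \leq 6c+1 \}.
\]
Consider a nonempty row of lattice points in $\kappa_0$, with $y$ fixed and $z = \ell \geq 1$. The line containing this row meets $\kappa_0$ in an interval, and this interval contains a point of $\ell L$. So either the whole interval lies in $\kappa_1$, or its intersection with $\kappa_1$ has length at least $\ell c$. In the second case, $\kappa_1$ contains $c$ consecutive points of the row. These span the same subspace of $R$ as the whole row, because $1, \xi, \ldots, \xi^{c-1}$ span the subalgebra $k[\xi, \xi^{-1}]$ of $R$.

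Thus $\kappa_1$ and $\kappa_0$ give the same subspace. Lattice points with $z \geq c$ map to zero in $R$, so we may take $\kappa$ to be generated by the lattice points of $\kappa_1$ with $1 \leq z < c$. These lie in the box.
\end{proof}

We turn to non normal toric varieties. These need not be covered by invariant affine open sets, so we work with infinitesimal neighborhoods of orbits.

\begin{proposition} \label{prop:dlog}
Suppose $C$ embeds in a possibly non normal toric variety $X$ of dimension $n$. Then $\m_p$ has a set of nonzero generators $f$ whose logarithmic derivatives $f'/f$ span a $k$-subspace of $k((t))$ of dimension at most $n$.
\end{proposition}

\begin{proof}
The normalization of $X$ is a toric variety, so $X$ has finitely many orbits. The closure of each orbit is a possibly non normal toric variety for a quotient torus. Passing to an orbit closure, we may assume that $C$ meets $T$. The arc $\Spec k[[t]] \to X$ then lifts to the normalization. Say its closed point maps to $O_\sigma \subset U_\sigma$, and let $\varphi: M \to k((t))^*$ be the pullback of characters. Put
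\[
\Sigma = \{ u \in S_\sigma \ : \ \varphi(u) \in \cO_p \}.
\]

We claim that $\varphi(\Sigma)$ spans $\cO_p/t^ck[[t]]$. Let $Z \subset X$ be the orbit of $p$. In an invariant open set where $Z$ is closed, the $c$th power of its ideal defines a thickening $Z_c$. This is an affine scheme with an action of $T$, so $k[Z_c]$ is spanned by eigenvectors. Let $I \subset k[S_\sigma]$ be the ideal of $O_\sigma$. The truncated arc gives homomorphisms
\[
k[Z_c] \longrightarrow k[S_\sigma]/I^c \longrightarrow k[t]/t^c,
\]
of which the first is equivariant. The image of the composition is a finite dimensional subalgebra, so it contains the inverses of those of its elements that are units in $k[t]/t^c$. It therefore equals the image of the local ring of $X$ at $p$, which is $\cO_p/t^ck[[t]]$. Every eigenvector in $k[S_\sigma]/I^c$ is a scalar multiple of a character, and the claim follows.

Rescale $\varphi$ so that each $\varphi(u)$ has leading coefficient one. The set $\Lambda = \Sigma \cap \sigma^\perp$ consists of those $u \in \Sigma$ for which $\varphi(u)$ is a unit, and is a subgroup of $M$. Choose a basis $e_1, \ldots, e_n$ of $M$ such that $d_1e_1, \ldots, d_re_r$ is a basis of $\Lambda$, with $d_i > 0$. By the claim, $\m_p$ is generated by
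\[
\varphi(u), \mbox{ for } u \in \Sigma \smallsetminus \Lambda, \qquad \mbox{and} \qquad \varphi(d_ie_i) - 1, \mbox{ for } 1 \leq i \leq r.
\]
Discard any of these that vanish.

If $d_i$ is invertible in $k$ then $\varphi(e_i)$ lies in $\cO_p$, by Hensel's lemma, so $d_i = 1$. Multiplying the generators $\varphi(u)$ by units of $\cO_p$, we may assume that the $e_i$-coordinate of $u$ vanishes for all such $i$. If $d_i$ is zero in $k$, then $\varphi(d_ie_i) - 1$ has derivative zero. Hence the logarithmic derivatives of our generators lie in the span of at most $n$ series: that of $\varphi(e_i) - 1$ for each $i \leq r$ with $d_i = 1$ and $\varphi(e_i) \neq 1$, and that of $\varphi(e_i)$ for each $i$ with $i > r$ or $d_i \neq 1$.
\end{proof}

\begin{proposition} \label{prop:branch}
For $d \geq 3$, there is a subring $\cO = k[[g_1, \ldots, g_d]]$ of finite codimension in $k[[t]]$, with maximal ideal $\m = (g_1, \ldots, g_d)$, such that
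\begin{enumerate}
\item the kernel of $k[[x_1, \ldots, x_d]] \to \cO$ is contained in $(x_1, \ldots, x_d)^d$, and
\item every minimal system of generators of $\m$ has linearly independent logarithmic derivatives.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu = d^d$, so $\mu \geq 2d^2 + 3d$. We take $g_i = t^\mu h_i$, where $h = (h_1, \ldots, h_d)$ is a general point in the $d\mu$-dimensional space of tuples of polynomials of degree less than $\mu$. We may assume the $h_i$ are linearly independent modulo $t^d$. Then $\cO$ has elements of orders $\mu$ and $\mu+1$, so it has finite codimension.

For each $j < d$, the monomials of degree $j$ in the $h_i$ are linearly independent modulo $t^\mu$. Indeed, this is an open condition, and it holds for $h_i = t^{d^{i-1}}$. If $F$ is a power series whose lowest nonzero form $F_j$ has degree $j < d$, then
\[
F(g) \equiv t^{j\mu} F_j(h) \not\equiv 0 \pmod{t^{(j+1)\mu}}.
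\]
This proves (1).

Let $f_1, \ldots, f_d$ be minimal generators of $\m$. Since $\m^2 \subset t^{2\mu}k[[t]]$, there is a matrix $A \in \GL_d(k)$ such that $f \equiv t^\mu Ah$ modulo $t^{2\mu}$. Write
\[
f_j = t^{\mu + \nu_j}(b_{j0} + b_{j1}t + \cdots), \qquad b_{j0} \neq 0.
\]
Then $\nu_j < d$, so the $b_{ji}$ with $i \leq \mu - d$ are coefficients of $Ah$. For $i \geq 1$, the coefficient of $t^{i-1}$ in $f_j'/f_j$ is the sum of $i \, b_{ji}/b_{j0}$ and a polynomial in the ratios $b_{jl}/b_{j0}$ with $l < i$.

Suppose $\sum \lambda_j f_j'/f_j = 0$, with $\lambda_m \neq 0$. For each $i$ between $1$ and $\mu - d$ that is invertible in $k$, this relation determines $b_{mi}$ in terms of $\lambda$, the earlier coefficients of the $m$th entry of $Ah$, and the coefficients of the other entries. There are at least $(\mu-d)/2 \geq d^2 + d$ such $i$. Letting $A \in \GL_d$ and $\lambda \in \PP^{d-1}$ vary, along with the finitely many choices of $m$ and the $\nu_j$, we find that the tuples $h$ for which (2) fails lie in a constructible set of dimension at most
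\[
d\mu - (d^2+d) + d^2 + (d-1) < d\mu.
\]
So (2) holds for general $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnormal}]
Let $C$ be a rational curve with one singular point $p$, such that $\cO_p$ is the ring from Proposition~\ref{prop:branch}. It embeds in $\PP^d$, by Theorem~\ref{thm:fixed}. Every set of generators of $\m_p$ contains a minimal one, which has $d$ elements. So Proposition~\ref{prop:dlog} and property (2) show that any possibly non normal toric variety containing $C$ has dimension at least $d$.

Now suppose $C$ lies in a variety of dimension $n < d$ whose local ring $(R, \n)$ at $p$ is pseudo-rational. The Brian\c{c}on--Skoda theorem of Lipman and Teissier says that, for every ideal $J$ in an $n$-dimensional pseudo-rational local ring, the integral closure of $J^n$ is contained in $J$ \cite[Theorem~2.1]{LT}. Take $J$ to be a reduction of $\n$ generated by $n$ elements. Then $\n^n \subset J$, so $\m_p^n \subset J\cO_p$.

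Lift the generators of $J\cO_p$ to obtain a proper ideal $J' \subset k[[x_1, \ldots, x_d]]$ with $n$ generators. By property (1),
\[
(x_1, \ldots, x_d)^n \subset J' + (x_1, \ldots, x_d)^{n+1}.
\]
Nakayama's lemma gives $(x_1, \ldots, x_d)^n \subset J'$, so $J'$ has height $d > n$. This contradicts Krull's height theorem.
\end{proof}

\begin{remark}
Both obstructions depend only on $\cO_p$, so they apply to every curve with this singularity. The second uses only property (1), and does not require $p$ to be unibranch. For instance, in characteristic zero, a curve in $\A^4$ whose equations all vanish to order at least four at the origin lies in no threefold with rational singularities. In particular, such a curve lies in no log terminal Fano threefold.
\end{remark}

\end{document}
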